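\documentclass[amsmath,amssymb,aps,pre]{revtex4}

\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Exact Stability Analysis of the Limit Cycle in the
Phase--Locked Loop with Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for every value of the control parameter $R>\pi/2$, the
stability of the limit cycle which is born in the Hopf bifurcation of the
first--order phase--locked loop with time delay. A convergent series for its
characteristic function shows that at most one nontrivial Floquet multiplier
lies on or outside the unit circle. We prove that the cycle loses and regains
its stability infinitely often, in symmetry--breaking bifurcations at
$R_n=n\pi+\arg[\Gamma(1+2i)/\Gamma(1+i)^2]+\cO(n^3e^{-2\pi n})$, and that it
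undergoes no other bifurcation. Thus the loop has a stable oscillation without
phase slips for asymptotically half of all delay times. For large $n$ we also
obtain the cubic coefficient of the bifurcation. No numerical simulation
enters the proofs.
\end{abstract}
\maketitle

\section{Introduction}

Delayed feedback generates oscillations in systems as different as optical
resonators \cite{Ikeda} and the production of blood cells \cite{MG}. Close to
their onset these oscillations are accessible to perturbation theory. Far from
it one usually depends on simulations, or on computer--assisted proofs for
selected parameter values such as the recent proof of chaos in the
Mackey--Glass equation \cite{Henot}. It is rarely possible to follow the
stability of an oscillation over the whole parameter range when the feedback
is not monotone.\\

In this article we solve this problem for the first--order phase--locked loop
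(PLL) with time delay of Wischert et al.\ \cite{Wischert}. If time is measured
in units of the delay, the phase difference between its two oscillators obeys
\begin{equation}
\label{PLL}
\frac{d}{dt}q(t)=-R\,\sin[q(t-1)]\,,
\end{equation}
where $R$ is the product of loop gain and delay time. Schanz and Pelster
\cite{SP} treated the Hopf bifurcation at $R=\pi/2$ by multiple scaling. For
$R=(1+\eps)\pi/2$ they obtained a limit cycle with amplitude
$\sqrt{8\eps}+\cO(\eps^{3/2})$ and frequency $\pi/2+\cO(\eps^2)$. In their
simulations this cycle split into two asymmetric ones at $R\approx3.77$, and
beyond $R\approx5.30$ they found no attractor other than chaotic phase
slipping. Later simulations by Sprott \cite{Sprott} placed the splitting near
$3.89$ and showed a diffusive motion of the phase for large delays.\\

On the rigorous side, Kaplan and Yorke \cite{KY} discovered that symmetric
solutions of period four of such equations come from a planar Hamiltonian
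system. Their stability is understood for monotone feedback \cite{CW,LN}. For
the PLL this covers amplitudes below $\pi/2$, that is $R\lessapprox2.16$. For
non--monotone feedback, Walther \cite{Walther} and Dormayer \cite{Dormayer}
described the Floquet multipliers by a planar boundary value problem and
established secondary bifurcations for sine--like nonlinearities. Dormayer and
Lani--Wayda \cite{DL} continued this study numerically and analytically, and
Ref.~\cite{DIL} extends it to rapidly oscillating solutions. We take over the
boundary value problem from these works and claim no priority for the
occurrence of secondary bifurcations as such. What is new, to our knowledge,
is the complete classification along the entire branch.\\

We prove that there is a sequence $\pi/2=R_0<R_1<R_2<\ldots$ with the
following properties:
\begin{itemize}
\item[(A)] The Hopf cycle is exponentially orbitally stable for
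$R_{2j}<R<R_{2j+1}$, $j=0,1,2,\ldots$. For $R_{2j+1}<R<R_{2j+2}$ it is
hyperbolic with exactly one unstable Floquet multiplier, which is real and
positive.
\item[(B)] One has $3.82<R_1<3.94$, and
\begin{equation}
\label{Rn}
R_n=n\pi+c+\cO\!\left(n^3e^{-2\pi n}\right),\qquad
c=\arg\frac{\Gamma(1+2i)}{\Gamma(1+i)^2}=0.7329\ldots\,,
\end{equation}
where the error is smaller than $10^{-3}$ for all $n\ge2$.
\item[(C)] At every $R_n$ with $n\ge1$ one multiplier passes through $+1$ with
nonzero speed, and two asymmetric cycles branch off which are mapped onto each
other by $q\to-q$.
\item[(D)] Let $T$ be their period and let $\xi^2$ be twice the mean square of
$[q(t)+q(t+T/2)]/2$. Then
\begin{equation}
\label{NF}
R=R_n+C_n\xi^2+o(\xi^2)\,,\qquad
\lim_{n\to\infty}e^{-2R_n}C_n=\frac1{160}\,.
\end{equation}
For all sufficiently large $n$ the new cycles are born stable if $n$ is odd
and unstable if $n$ is even.
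\end{itemize}
Section \ref{cycle} provides the cycle in closed form, and Section
\ref{floquet} derives the series for its characteristic function. Sections
\ref{stability} and \ref{points} establish (A) and (B). The nonlinear
statements (C) and (D) are the subject of Section \ref{further}.

\section{Exact Limit Cycle}\label{cycle}

We begin by carrying out the construction of Kaplan and Yorke \cite{KY} with
Jacobi elliptic functions, as was done for another delay equation in
Ref.~\cite{Nakata}. The properties of special functions used below are found
in Chapters 5, 15, 19 and 22 of Ref.~\cite{NIST}. Let $K(k)$ and $E=E(k)$ be
the complete elliptic integrals. For $R>\pi/2$ we define $k\in(0,1)$, $\kappa$
and $\eta>0$ by
\begin{equation}
K(k)=R\,,\qquad \kappa=\sqrt{1-k^2}=e^{-\eta}\,.
\end{equation}
The parameters $R$ and $\eta$ satisfy
\begin{equation}
\label{Reta}
\eta+\ln4<R<(\eta+\ln4)\left(1+\frac{\kappa^2}{4}\right),\qquad
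\frac{dR}{d\eta}=\int_0^{\pi/2}
\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-k^2\sin^2\varphi}}
\in\left[\frac\pi4,1\right].
\end{equation}
With $s=Rt$ and $x(s)=q(t)$ the PLL equation becomes $x'(s)=-\sin x(s-R)$. Put
$a(s)=\arcsin(k\sn s)$ and $b(s)=a(s+R)$. Then $a(s+2R)=-a(s)$ and
\begin{equation}
\cos a=\dn s\,,\quad \sin b=\frac{k\cn s}{\dn s}\,,\quad
\cos b=\frac{\kappa}{\dn s}\,,\quad
a'=\cos a\sin b\,,\quad b'=-\sin a\cos b\,.
\end{equation}
Hence the functions
\begin{equation}
\label{sol}
x(s)=a(s)+b(s)\,,\qquad y(s)=x(s-R)=a(s)-b(s)
\end{equation}
obey
\begin{equation}
\label{planar}
x'=-\sin y\,,\qquad y'=\sin x\,,\qquad \cos x+\cos y=2\kappa\,.
\end{equation}
Thus $q(t)=x(Rt)$ solves (\ref{PLL}). It has the period $4$, the symmetry
$q(t+2)=-q(t)$ and the amplitude $\arccos(2\kappa-1)<\pi$. For $R\to\pi/2$ it
shrinks to $q=0$, so it is the Hopf cycle. The Fourier series of $a'=k\cn s$
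shows that its odd harmonics have the amplitudes
\begin{equation}
c_m=\frac{2\sqrt2}{m\cosh[m\pi K(\kappa)/2R]}\,,\qquad m=1,3,5,\ldots\,.
\end{equation}
For small $\eps$ this reproduces $c_1\approx\sqrt{8\eps}$ and
$c_3\approx c_1^3/96$ of Ref.~\cite{SP}.\\

The stability analysis rests on the function
\begin{equation}
\theta(s)=\ln\frac{\dn^2s}{\kappa}\,.
\end{equation}
It is even, satisfies $\theta(s+R)=-\theta(s)$, and decreases on $[0,R]$ from
$\eta$ to $-\eta$. From $\cos^2a=\kappa e^{\theta}$,
$\cos^2b=\kappa e^{-\theta}$ and $\theta'=-2\sin a\sin b$ we obtain
\begin{equation}
\label{ids}
\cos x=\kappa+\frac{\theta'}2\,,\quad \cos y=\kappa-\frac{\theta'}2\,,\quad
\cos x\cos y=2\kappa\cosh\theta-1\,,\quad
\sin x\sin y=-2\kappa\sinh\theta\,.
\end{equation}
Furthermore, the symmetry $\theta(R-s)=-\theta(s)$ and the substitution
$\sn s=\sin\varphi$ give
\begin{equation}
\label{Phi}
\Phi(\nu):=\kappa\int_0^R\cosh(\nu\theta)\,ds
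=\kappa\int_0^Re^{\nu\theta}ds
=\kappa^{1-\nu}\int_0^{\pi/2}(1-k^2\sin^2\varphi)^{\nu-1/2}d\varphi\,.
\end{equation}
In particular $\Phi(1/2)=\pi\sqrt\kappa/2$ and $\Phi(1)=E$.

\section{Floquet Method}\label{floquet}

Small deviations from the cycle are governed by
\begin{equation}
\label{var}
(Lz)(s):=z'(s)+\cos y(s)\,z(s-R)=0\,.
\end{equation}
The coefficient has the period $2R$. Let $V$ be the compact operator on
$C[-R,0]$ which advances solutions of (\ref{var}) by $2R$. The Floquet
multipliers of the cycle are the squares of the nonzero eigenvalues $\mu$ of
$V$, and the solution $z=x'$ yields the trivial eigenvalue $\mu=-1$. The cycle
is exponentially orbitally stable if this eigenvalue is algebraically simple
and all others satisfy $|\mu|<1$. It is unstable if some $|\mu|>1$
\cite{HVL,Diekmann}.\\

An eigenvalue $\mu\neq0$ corresponds to a solution with $z(s+2R)=\mu z(s)$. We
write $1/\mu=Z=\zeta^2$ and $w(s)=z(s-R)/\zeta$. Then the eigenvalue problem is
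equivalent to the boundary value problem (compare
Refs.~\cite{Walther,CW,DIL})
\begin{equation}
\label{BVP}
z'=-\zeta w\cos y\,,\qquad w'=-\zeta z\cos x\,,\qquad
\zeta z(R)=w(0)\,,\qquad \zeta w(R)=z(0)\,.
\end{equation}
The special feature of the sine is that the terms with $\theta'$ in
(\ref{ids}) can be removed exactly. In the variables
\begin{equation}
\chi_\pm=e^{\mp i\zeta\theta/2}\left[(z+w)\pm i(z-w)\right]
\end{equation}
the problem (\ref{BVP}) reads
\begin{equation}
\label{chi}
\chi_\pm'=-\zeta\kappa\,e^{\mp i\zeta\theta}\chi_\mp\,,\qquad
\zeta\chi_\pm(R)=\chi_\mp(0)\,,
\end{equation}
where we used $\theta(R)=-\theta(0)$. Let $M$ be the transfer matrix of this
system over $[0,R]$, and let $\sigma$ be the matrix which exchanges the two
components. As $\det M=1$, a nontrivial solution exists precisely at the zeros
of
\begin{equation}
\label{det}
\det(1-\zeta\sigma M)=1-\zeta(M_{12}+M_{21})-\zeta^2\,.
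\end{equation}
We compute $M$ by Picard iteration, which converges for all $\zeta$. Only the
odd orders contribute to $M_{12}$ and $M_{21}$, and they do so with opposite
phases. We find $M_{12}+M_{21}=-2\zeta F(Z)$ with the entire function
\begin{equation}
\label{F}
F(Z)=\sum_{j=0}^\infty Z^j\kappa^{2j+1}
\int\limits_{0<s_1<\ldots<s_{2j+1}<R}\cos(\zeta\Theta_j)\,
ds_1\cdots ds_{2j+1}\,,\qquad
\Theta_j=\sum_{l=1}^{2j+1}(-1)^{l-1}\theta(s_l)\,.
\end{equation}
After division of (\ref{det}) by $Z$, the characteristic equation is
\begin{equation}
\label{H}
H(Z):=\frac1Z-1+2F(Z)=0\,.
\end{equation}
The trivial eigenvalue implies $F(-1)=1$.\\

A simple zero of $H$ gives an algebraically simple eigenvalue of $V$. Indeed,
the equation $(1-ZV)\phi=\phi_0$ is an inhomogeneous version of (\ref{BVP}) for
$z(s)$ and $w(s)=\zeta z(s+R)$ on $[0,R]$, where $z$ is the solution with
initial function $\phi$. By variation of constants and Cramer's rule,
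$H(Z)(1-ZV)^{-1}$ is analytic for $Z\ne0$. So the resolvent has a simple pole,
which excludes Jordan chains. The eigenspace is one--dimensional, because
otherwise the matrix in (\ref{det}) would vanish and its determinant would have
a multiple zero.\\

Finally, an alternating sum of an odd number of monotonically ordered terms
lies between the first and the last term. Since $\theta$ decreases on $[0,R]$,
we have in every order
\begin{equation}
\label{key}
|\Theta_j|\le\eta\,.
\end{equation}
This bound allows us to control the series (\ref{F}) uniformly in $R$.

\section{Stability Analysis}\label{stability}

We now show that the stability depends only on the sign of the number
\begin{equation}
S(\eta)=F(1)\,.
\end{equation}
More precisely, the eigenvalue $-1$ of $V$ is always simple. Apart from it, the
region $|\mu|\ge1$ contains
\begin{equation}
\label{crit}
\begin{array}{ll}
\mbox{no eigenvalue}&\mbox{if }S>0\,,\\
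\mbox{only the simple eigenvalue }\mu=1&\mbox{if }S=0\,,\\
\mbox{only one simple eigenvalue }\mu>1\quad&\mbox{if }S<0\,.
\end{array}
\end{equation}

For $\eta<\ln2$ this follows from the monotone theory. Theorem 1.3 of
Ref.~\cite{LN} contains the following statement (see also Ref.~\cite{CW}). Let
$g$ be odd and $C^2$ with $g'>0$. Then a solution of
$\dot q(t)=-g(q(t-1))$ with minimal period four is hyperbolic without unstable
multipliers if, at its amplitude, the period of the planar system
$\dot x=-g(y)$, $\dot y=g(x)$ has a positive derivative with respect to the
amplitude. For $\eta<\ln2$ our amplitude is smaller than $\pi/2$, so $R\sin q$
agrees with such a function $g$ on a neighborhood of the range of the cycle.
The derivative of the period is positive by (\ref{Reta}), and $S>0$ holds by
(\ref{key}).\\

In the remainder of this section let $\eta\ge\ln2$, so that $\kappa\le1/2$ and
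$R>2$. We separate the first term of (\ref{F}) by writing
$F(Z)=\Phi(i\zeta)+G(Z)$, and we denote by $G_0$ and $G_1$ the maxima of $|G|$
and $|dG/dZ|$ for $|Z|\le1$. In this disc (\ref{key}) yields
\begin{equation}
|\cos(\zeta\Theta_j)|\le\cosh\eta\le\frac5{8\kappa}\,,\qquad
\left|\frac{d}{dZ}\cos(\zeta\Theta_j)\right|\le\frac\eta2\sinh\eta
\le\frac{\eta}{4\kappa}\,.
\end{equation}
Therefore
\begin{equation}
\label{G01}
G_0\le\frac58\sum_{j\ge1}m_j\,,\qquad
G_1\le\sum_{j\ge1}\left(\frac{5j}8+\frac\eta4\right)m_j\,,\qquad
m_j:=\frac{\kappa^{2j}R^{2j+1}}{(2j+1)!}\,.
\end{equation}
By (\ref{Reta}) we have $d\ln m_j/d\eta\le-2j+(2j+1)/R$. This is below $-1/2$
for $\eta\ge\ln2$ and below $-4/3$ for $\eta\ge\pi$. Hence $m_j$ and
$(5j/8+\eta/4)m_j$ decrease for $\eta\ge\ln2$, and $\eta^2m_j$ decreases for
$\eta\ge\pi$. It thus suffices to evaluate (\ref{G01}) at the end points. With
Tab.~\ref{bounds} we get
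\begin{equation}
\label{Gnum}
G_1<0.41\quad\mbox{for }\eta\ge\ln2\,;\qquad
G_1<0.05\,,\quad G_0<\frac{0.2}{\eta^2}\quad\mbox{for }\eta\ge\pi\,.
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$\eta$ & $\ln2$ & $\pi/2$ & $2.34$ & $\pi$ & $5.48$\\ \hline\hline
$R$ & $2.21$ & $2.99$ & $3.74$ & $4.54$ & $6.87$\\ \hline
$\sum_{j\ge1}m_j$ & $0.479$ & $0.197$ & $0.0815$ & $0.03$ & $0.001$\\ \hline
$\sum_{j\ge1}j\,m_j$ & $0.508$ & $0.201$ & $0.083$ & $0.03$ & $0.001$\\ \hline
\end{tabular}
\end{center}
\caption{\label{bounds} Upper bounds which follow from (\ref{Reta}),
$m_1=\kappa^2R^3/6$ and $m_{j+1}/m_j=\kappa^2R^2/[(2j+2)(2j+3)]$.}
\end{table}

We have to find the zeros of $H$ for $0<|Z|\le1$. As $H$ is real on the real
axis, we may take $\zeta=\alpha+i\beta$ with $\alpha,\beta\ge0$. Consider the
quotient $Q=\im H(Z)/\im Z$, which for real $Z$ is understood as its limit
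$H'(Z)$. From $\im Z=2\alpha\beta$ and $|\im G|\le G_1|\im Z|$ we obtain
\begin{equation}
\label{Q}
Q\le-1-I+2G_1\,,\qquad
I=\kappa\int_0^R\frac{\sin\alpha\theta}{\alpha}\,
\frac{\sinh\beta\theta}{\beta}\,ds\,.
\end{equation}
Three cases have to be distinguished:
\begin{itemize}
\item Let $\alpha\eta\le\pi$. Then the integrand of $I$ is nonnegative, so that
$Q<-1+0.82<0$.

\item Let $\alpha\eta>\pi$ and $\beta\le1/2$. Then $\eta>\pi$,
$1/\alpha<\eta/\pi$ and $|\sinh\beta\theta|/\beta\le2\cosh(\theta/2)$. This
gives
\begin{equation}
|I|\le\frac{2\eta}{\pi}\,\Phi(1/2)=\eta e^{-\eta/2}\le\pi e^{-\pi/2}<0.66\,,
\end{equation}
so that $Q<-1+0.66+0.1<0$.

\item Let $\alpha\eta>\pi$ and $\beta>1/2$. Again $\eta>\pi$. At a zero of $H$
we would have
\begin{equation}
\label{low}
|F|\ge|\zeta F|=\frac12\left|\zeta-\frac1\zeta\right|
\ge\frac\beta2\left(1+\frac1{|\zeta|^2}\right)\ge\beta\,.
\end{equation}
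On the other hand $|F|\le\Phi(\beta)+G_0$. The function $\Phi$ is convex on the
real axis with $\Phi(1/2)<0.33$, and $F(-1)=1$ gives $\Phi(1)\le1+G_0$. Hence
\begin{equation}
|F|\le0.66\,(1-\beta)+(2\beta-1)+2G_0=\beta-0.34\,(1-\beta)+2G_0\,.
\end{equation}
Here $1-\beta\ge\alpha^2/2>\pi^2/(2\eta^2)$, so that
$0.34\,(1-\beta)>1.6/\eta^2>2G_0$. This contradicts (\ref{low}), and there is
no zero in this case.
\end{itemize}
Thus all zeros with $|Z|\le1$ are real. Real values of $Z$ belong to the first
two cases, so
\begin{equation}
\label{mono}
H'(Z)<0\qquad\mbox{for }Z\in[-1,0)\cup(0,1]\,.
\end{equation}
Consequently $Z=-1$ is a simple zero and the only one in $[-1,0)$. On $(0,1]$
the function $H$ decreases from $+\infty$ to $H(1)=2S$. This proves
(\ref{crit}).

\section{Bifurcation Points}\label{points}

It remains to determine the sign of $S$. For $\eta\le\pi/2$ it is positive
because of (\ref{key}), so let $\eta\ge\pi/2$. The last integral in (\ref{Phi})
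is of Euler type, which gives
$\Phi(\nu)=\frac\pi2\kappa^{1-\nu}\,
{}_2F_1(\frac12-\nu,\frac12;1;1-\kappa^2)$. We apply the connection formula
between the arguments $1-\kappa^2$ and $\kappa^2$. For $\nu=i$ its two terms
are complex conjugate, and we find
\begin{equation}
\Phi(i)=\kappa A\,\im\left[e^{i(\eta+\gamma)}W(\kappa^2)\right],\qquad
W(u)={}_2F_1\!\left(\tfrac12-i,\tfrac12;1-i;u\right),
\end{equation}
with the constants
\begin{equation}
\label{Agamma}
Ae^{i\gamma}=\frac{\sqrt\pi\,\Gamma(1+i)}{\Gamma(\frac12+i)}\,,\qquad
A=\sqrt{\pi\coth\pi}=1.775\ldots\,,\qquad \gamma=\ln4-c=0.6533\ldots\,.
\end{equation}
The relation between $\gamma$ and the constant $c$ of (\ref{Rn}) is the
duplication formula of the Gamma function. Accordingly we define $h(\eta)$ by
\begin{equation}
\label{S}
S=\Phi(i)+G(1)=\kappa A\left[\sin(\eta+\gamma)+h(\eta)\right].
\end{equation}
The remainder has two contributions:
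\begin{itemize}
\item Since $|l+\frac12-i|<|l+1-i|$ for $l\ge0$, the Taylor coefficients of
$W(u)$ are bounded in modulus by those of $(1-u)^{-1/2}$. Hence
$|W(\kappa^2)-1|\le1/k-1$ and $|dW(\kappa^2)/d\eta|\le\kappa^2/k^3$.

\item The $j$th term of $G(1)/\kappa$ is bounded by $m_j$. In order to
differentiate it, we substitute $\sn s_l=\sin\varphi_l$, which makes the domain
of integration independent of $\eta$. Then
\begin{equation}
\kappa\,ds=\frac{d\varphi}{\sqrt{e^{2\eta}\cos^2\varphi+\sin^2\varphi}}\,,
\qquad
\left.\frac{\partial\theta}{\partial\eta}\right|_\varphi
=\frac{e^{2\eta}\cos^2\varphi-\sin^2\varphi}
{e^{2\eta}\cos^2\varphi+\sin^2\varphi}\,.
\end{equation}
Each of the $2j+1$ weights has a logarithmic $\eta$--derivative in $[-1,0]$.
Together with the prefactor $1/\kappa$ they give a logarithmic derivative of
modulus at most $2j$. Moreover $\partial\theta/\partial\eta$ decreases in
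$\varphi$ from $1$ to $-1$, so the argument for (\ref{key}) shows
$|\partial\Theta_j/\partial\eta|\le1$. Thus the derivative of the $j$th term is
bounded by $(2j+1)m_j$.
\end{itemize}
Altogether we have
\begin{equation}
\label{h}
|h|\le\frac1k-1+\frac1A\sum_{j\ge1}m_j\,,\qquad
\left|\frac{dh}{d\eta}\right|\le\frac1k-1+\frac{\kappa^2}{k^3}
+\frac1A\sum_{j\ge1}(2j+1)m_j\,.
\end{equation}
Both bounds decrease with $\eta$. By Tab.~\ref{bounds} they imply $|h|<0.14$
and $|dh/d\eta|<0.41$ for all $\eta\ge\pi/2$. Hence $S$ can vanish only in the
intervals $|\eta+\gamma-n\pi|\le\arcsin0.14$ with $n\ge1$. It has opposite
signs at the two ends of each interval, and $|\cos(\eta+\gamma)|>0.99$ holds
inside. So each interval contains exactly one zero $\eta_n$, at which
$dS/d\eta$ is nonzero and has the sign $(-1)^n$. With $R_n=R(\eta_n)$,
statement (A) now follows from (\ref{crit}).\\

In particular we know that $\eta_1>2.34$ and that $\eta_n>5.48$ for $n\ge2$.
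Inserting this into (\ref{h}) gives $|h(\eta_1)|<0.051$, and
$|h(\eta_n)|<6\cdot10^{-4}$ for $n\ge2$. The former bound yields
$2.436<\eta_1<2.541$, and so $3.82<R_1<3.94$ by (\ref{Reta}). The latter yields
$|R_n-n\pi-c|<7\cdot10^{-4}$. Finally $h=\cO(\kappa^2R^3)$ and
$R-\eta-\ln4=\cO(\kappa^2R)$ give (\ref{Rn}), which completes the proof of (B).
The first two windows of regained stability are, with errors below $10^{-3}$,
\begin{equation}
7.016<R<10.158\qquad\mbox{and}\qquad13.299<R<16.441\,.
\end{equation}

We also need the critical eigenvalue. Differentiating (\ref{H}) at $R=R_n$
gives
\begin{equation}
\label{speed}
\mu_n':=\left.\frac{d\mu}{dR}\right|_{R_n}=\frac{2}{H'(1)}\frac{dS}{dR}\,,
\end{equation}
which by (\ref{mono}) is nonzero and has the sign $(-1)^{n+1}$. For large $R$
and real $Z\in[1/2,2]$ the series (\ref{F}) shows $F'(Z)=\cO(\kappa R^2)$.
Hence the equation $\mu=1-2F(1/\mu)$ has a solution
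$\mu=1-2S\,[1+\cO(\kappa R^2)]$, that is
\begin{equation}
\label{mu}
\mu=1-8Ae^{-R}\sin(R-c)+\cO\!\left(R^2e^{-2R}\right).
\end{equation}
Similarly (\ref{Reta}), (\ref{S}), (\ref{h}) and (\ref{speed}) give for
$n\to\infty$
\begin{equation}
\label{speed2}
\mu_n'=-2(-1)^n\kappa A\,[1+o(1)]\,.
\end{equation}

\section{Further Analytical Results}\label{further}

We first construct the bifurcating cycles. The Hopf cycle crosses the
hyperplane $\phi(0)=0$ of $C[-1,0]$ transversally. Near such a crossing let
${\cal P}$ be the map which follows a solution of (\ref{PLL}) for a time close
to $2$ until it meets the hyperplane again, and then reverses its sign. The
cycle is a fixed point of ${\cal P}$, and ${\cal P}^2$ is the usual Poincar\'e
map. The nonzero eigenvalues of the derivative of ${\cal P}$ are the numbers
$-\mu$, with the trivial one removed. As solutions gain one derivative per
delay time, ${\cal P}$ is $C^1$ and ${\cal P}^4$ is $C^7$ in $(\phi,R)$.\\

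By (\ref{crit}) and (\ref{speed}), a simple eigenvalue of the derivative of
${\cal P}^4$ passes through $1$ with nonzero speed at $R_n$, while the rest of
the spectrum stays inside the unit circle. In this situation the theorem of
Crandall and Rabinowitz \cite{CR} states that the other fixed points of
${\cal P}^4$ nearby form a single smooth curve $(\phi(\xi),R(\xi))$, which
leaves the known branch at $\xi=0$ along the critical eigenvector. The map
${\cal P}$ acts on this curve as a $C^1$ map $\xi\mapsto\iota(\xi)$ with
$\iota'(0)=-1$ and $\iota^4={\rm id}$. So $\iota^2$ is an increasing involution
and therefore the identity. Hence the curve consists of cycles with a period
$T(\xi)$ close to $4$, and $\xi\neq0$ and $\iota(\xi)$ label two different
cycles which are mirror images. This proves (C). It also shows that $R(\xi)$
and $T(\xi)$ have no linear terms.\\

For the proof of (D) we abbreviate $R=R_n$ and set $s=4Rt/T(\xi)$. The new
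cycles become $4R$--periodic solutions of
\begin{equation}
\label{X}
X'(s)=-\Lambda\sin X(s-R-\delta)\,,\qquad R(\xi)=\Lambda\,(R+\delta)\,,
\end{equation}
with $R+\delta=4R/T(\xi)$. They have the Taylor expansions
\begin{equation}
X=x+\xi z+\xi^2u+\xi^3u_3+\ldots\,,\qquad
\Lambda=1+\Lambda_2\xi^2+\ldots\,,\qquad \delta=\delta_2\xi^2+\ldots\,.
\end{equation}
We call a function symmetric if it changes sign under $s\to s+2R$, as $x$ does.
The operator $L$ of (\ref{var}) preserves the splitting into symmetric and
$2R$--periodic functions. We now compare powers of $\xi$ in (\ref{X}) at fixed
$n$. The symbols $\cO$ and $o$ below refer to the behavior of the resulting
coefficients for $n\to\infty$.
\begin{itemize}
\item The order $\xi$ gives $Lz=0$. A time shift removes any multiple of $x'$,
so $z$ is $2R$--periodic and solves (\ref{BVP}) with $\zeta=1$ and
$w(s)=z(s-R)$. We normalize the mean of $z^2+w^2$ to one, so that $\xi$ agrees
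to leading order with the amplitude in (D). Since $\det(\sigma M)=-1$, the
second eigenvalue of $\sigma M$ is $-1$. So the differential equations in
(\ref{BVP}) have another real solution with $\tilde z(s+R)=-\tilde w(s)$ and
$\tilde w(s+R)=-\tilde z(s)$. We normalize the constant Wronskian to
$z\tilde w-w\tilde z=1$. An integration by parts shows that $\tilde w$ is
orthogonal to $Lf$ for every $4R$--periodic $f$. By (\ref{chi}) the functions
$\chi_\pm$ are constant on $[0,R]$ up to $\cO(\kappa R)$, and
$\sigma M=\sigma+\cO(\kappa R)$. With $\psi=\pi/4-\theta/2$ and a suitable
common sign we thus have, uniformly in $s$,
\begin{equation}
\label{modes}
(z,w)=(\cos\psi,\sin\psi)+\cO(\kappa R)\,,\qquad
(\tilde z,\tilde w)=(-\sin\psi,\cos\psi)+\cO(\kappa R)\,.
\end{equation}

\item The order $\xi^2$ gives
\begin{equation}
Lu=\Lambda_2x'+f_1\,,\qquad f_1=\delta_2\cos y\sin x+\tfrac12w^2\sin y\,.
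\end{equation}
The right--hand side is symmetric. So is $u$, once a multiple of $z$ has been
absorbed in $\xi$. The Hopf cycles solve (\ref{X}) with $\delta=0$, and their
derivative $u_\Lambda$ with respect to $\Lambda$ obeys $Lu_\Lambda=x'$. We
write $u=\Lambda_2u_\Lambda+u_0$ and denote by $v_\Lambda$, $v_0$ the functions
$u_\Lambda$, $u_0$ delayed by $R$. Then
\begin{equation}
\label{uv}
u_0'=-v_0\cos y+f_1\,,\qquad v_0'=u_0\cos x+f_2\,,\qquad
f_2=\delta_2\cos x\sin y-\tfrac12z^2\sin x\,.
\end{equation}
The function ${\cal E}=u_0\sin x+v_0\sin y$ has the period $R$, and by
(\ref{planar}) and (\ref{ids}) its derivative is
\begin{equation}
\label{energy}
{\cal E}'=f_1\sin x+f_2\sin y
=4\kappa\delta_2(1-\kappa\cosh\theta)+\kappa(z^2-w^2)\sinh\theta\,.
\end{equation}
We integrate over $[0,R]$ and use $z^2-w^2=\sin\theta+\cO(\kappa R)$. This
gives $4\kappa\delta_2(R-E)=-\im\Phi(1+i)+\cO(\kappa R)$. By (\ref{Phi}) and
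(\ref{Agamma}),
\begin{equation}
\Phi(1+i)=e^{i\eta}\int_0^{\pi/2}(\cos\varphi)^{1+2i}d\varphi+o(1)
=\frac{Ae^{i(\eta+\gamma)}}{1+2i}+o(1)\,.
\end{equation}
As $\eta_n+\gamma-n\pi\to0$, we conclude
\begin{equation}
\label{delta}
\delta_2=\frac{(-1)^nA}{10\,\kappa R}\,[1+o(1)]\,.
\end{equation}

\item In the order $\xi^3$ we project onto $\tilde w$. This eliminates $Lu_3$
and all symmetric terms, and leaves
\begin{eqnarray}
0&=&\Lambda_2\int_0^{2R}\tilde w\,w\,(v_\Lambda\sin y-\cos y)\,ds
-\delta_2\int_0^{2R}\tilde w\,z\cos x\cos y\,ds\nonumber\\
&&+\int_0^{2R}\tilde w\,w\left[(v_0-\delta_2\sin x)\sin y
+\tfrac16w^2\cos y\right]ds\,.
\label{third}
\end{eqnarray}
\end{itemize}

The second integral in (\ref{third}) equals $\int_0^R\cos x\cos y\,ds=2E-R$,
because of the Wronskian and (\ref{ids}). To evaluate the first one, write the
critical Floquet solution of the Hopf cycle $X_\Lambda$ as
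$e^{\lambda s}z_\Lambda(s)$, with $z_\Lambda$ of period $2R$ and
$\mu=e^{2R\lambda}$. Then
\begin{equation}
z_\Lambda'(s)+\lambda z_\Lambda(s)
=-\Lambda e^{-\lambda R}z_\Lambda(s-R)\cos X_\Lambda(s-R)\,.
\end{equation}
We differentiate at $\Lambda=1$, where $d\lambda/d\Lambda=\mu_n'/2$, and
project onto $\tilde w$. This shows that the first integral equals
$\mu_n'N/2$ with
\begin{equation}
N=\int_0^{2R}\tilde w\,(z-Rw\cos y)\,ds
=R-R\int_0^R(\tilde ww\cos y-\tilde zz\cos x)\,ds=R+\cO(\kappa R^3)\,.
\end{equation}
In the last step we used (\ref{modes}) and $\cos x+\cos y=2\kappa$.\\

The third integral is $\cO(R+|\delta_2|)$. For the terms without $v_0$ this
follows from $\int_0^R|\sin x\sin y|\,ds\le2E$. For the remaining term we
decompose $(u_0,v_0)$ along and across the planar orbit,
\begin{equation}
(u_0,v_0)=p\,(-\sin y,\sin x)+\frac{\cal E}{r^2}\,(\sin x,\sin y)\,,\qquad
r^2=\sin^2x+\sin^2y=4\kappa(\cosh\theta-\kappa)\,.
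\end{equation}
The functions $p$, ${\cal E}$ and $r$ have the period $R$, so we take
$|s|\le R/2$. A time shift of order $\xi^2$ achieves $p(0)=0$. On this interval
$\dn^2s\le r^2\le4\dn^2s$. Together with $|\theta'|\le2$, $\dn0=1$ and
$\dn(R/2)=\sqrt\kappa$ this gives $e^{-|s|}\le r\le6e^{-|s|}$. The matrix of the
system (\ref{uv}) has norm at most one, and $(-\sin y,\sin x)$ solves the
homogeneous system. Therefore
\begin{equation}
\label{p}
p'=\frac{B\,{\cal E}}{r^2}+\frac{f_2\sin x-f_1\sin y}{r^2}
=\frac{B\,{\cal E}}{r^2}+\cO(|\delta_2|)\,,
\end{equation}
where $B(s)$ depends only on the Hopf cycle and $|B|\le2$.

The integral of $B/r^2$ follows from the homogeneous solution
$\partial(x,y)/\partial\kappa$. It has ${\cal E}=-2$ by (\ref{planar}).
Differentiating $(x,y)(s+R)=(-y,x)(s)$ with respect to $\kappa$ shows that its
coordinate $p$ grows by $-dR/d\kappa$ over an interval of length $R$. Hence
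\begin{equation}
\int_{-R/2}^{R/2}\frac{B}{r^2}\,ds=\frac12\frac{dR}{d\kappa}
\le-\frac{\pi}{8\kappa}\,,\qquad\mbox{whereas}\qquad
\int_{-R/2}^{R/2}\frac{ds}{r^2}=\cO(1/\kappa)\,.
\end{equation}
Returning to $(u_0,v_0)$, we have ${\cal E}(s)-{\cal E}(0)=\cO(1)$ by
(\ref{energy}) and (\ref{delta}). The integral of (\ref{p}) over a period
vanishes and $R|\delta_2|=\cO(1/\kappa)$, so ${\cal E}(0)=\cO(1)$ as well. Then
(\ref{p}) gives $p=\cO(e^{2|s|}+|s\,\delta_2|)$, and
\begin{equation}
r\sqrt{u_0^2+v_0^2}\le r^2|p|+|{\cal E}|
=\cO\!\left(1+|s\,\delta_2|\,e^{-2|s|}\right).
\end{equation}
The left--hand side has the period $R$ and bounds $|v_0\sin y|$. Integration
yields the asserted estimate $\cO(R+|\delta_2|)$.\\

Since both $R$ and $|\delta_2|$ tend to infinity, (\ref{third}) reduces to
$\Lambda_2=-2\delta_2[1+o(1)]/\mu_n'$. With (\ref{speed2}), (\ref{X}) and
(\ref{delta}) the alternating signs cancel, and we arrive at
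\begin{equation}
C_n=R\Lambda_2+\delta_2=\frac{1+o(1)}{10\,\kappa^2}
=\frac{e^{2R_n}}{160}\,[1+o(1)]\,.
\end{equation}
This is (\ref{NF}). For $C_n\neq0$ the principle of exchange of stability
\cite{CR} states that, at the same parameter value, the critical multipliers of
the old and the new cycles lie on opposite sides of $1$. For large $n$ the new
cycles exist above $R_n$, where the Hopf cycle is unstable for odd $n$ and
stable for even $n$. This completes the proof of (D).

\section{Conclusion}

We have extended the local Hopf analysis of the delayed PLL to a stability
analysis of the whole branch of limit cycles. The conservation of
$\cos x+\cos y$ allows one to remove the oscillating part of the linearized
feedback, and the remaining series can be estimated by hand. The cycle never
undergoes a fold, a period--doubling or a torus bifurcation. Instead it passes
through infinitely many symmetry--breaking bifurcations whose spacing tends to
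$\pi$.\\

This modifies the numerical picture of Ref.~\cite{SP} in two respects. The
first instability lies between $3.82$ and $3.94$, which excludes the value
$3.77$ and agrees with Ref.~\cite{Sprott}. Moreover, phase slipping is not the
only stable behavior above $R\approx5.30$, since a stable oscillation with
$|q|<\pi$ exists on a parameter set of asymptotic density $1/2$. According to
(\ref{mu}) it attracts at a rate of at most $\cO(e^{-R})$, which may explain
why it is easily missed in simulations. We have not determined the sign of
$C_n$ for small $n$ or the size of the basin of attraction. The
period--doubling scenario reported in Ref.~\cite{SP} takes place on other
branches, and its scaling is not addressed by our analysis.

\end{document}
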